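\documentclass[10pt]{amsart}

\usepackage{mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\heading}[1]{\par\bigskip\noindent\textbf{#1}\ }

\begin{document}

\title[Scalar product for the open XYZ chain]{Bethe vectors and their scalar product for the XYZ spin chain with arbitrary boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct modified Bethe vectors for the open XYZ spin chain with no constraint between the boundary fields, and we compute the scalar product of an on-shell vector with an off-shell one. The key step is an operator identity: an off-shell Bethe vector is a determinant of transfer matrices applied to the reference vector. The scalar product is the Jacobian of the eigenvalue times a determinant of Tsuchiya type, with all constants explicit. The formula covers the homogeneous chain and arbitrary spins. Its trigonometric limit is the XXZ formula of Belliard, Pimenta and Slavnov, together with the factor that they left undetermined.
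\end{abstract}

\maketitle

\heading{Introduction.}
The XYZ spin chain is the fully anisotropic Heisenberg model. It remains integrable when arbitrary magnetic fields act on its two ends \cite{Skl,IK}. Its Hamiltonian on $(\CC^2)^{\otimes N}$ is
\begin{equation}\label{Ham}
\mathsf H=\sum_{a=x,y,z}\Big(h_+^a\sigma_1^a+\sum_{j=1}^{N-1}J_a\,\sigma_j^a\sigma_{j+1}^a+h_-^a\sigma_N^a\Big).
\end{equation}
We impose no relation on the six components $h_\pm^a$. Our goal is to construct the Bethe vectors of \eqref{Ham} and to find the scalar product of an on-shell vector with an off-shell one, including its normalization.

For the XXZ chain with general boundaries, the eigenvalues obey a TQ equation with an inhomogeneous term \cite{CYSW,KMN}, and the Bethe vectors come from the modified algebraic Bethe ansatz \cite{BC,ABGP}. Belliard, Pimenta and Slavnov \cite{BPS} solved the linear system of \cite{BS} for these vectors and obtained an analogue of Slavnov's formula \cite{Sla}. Their result contains an unevaluated factor, the overlap of the dual Bethe vector with the reference vector. They asked whether it is a determinant of Izergin--Tsuchiya type. Separation of variables gives related determinants for states normalized through the separated basis \cite{KMNT}, and its functional version has recently produced boundary one-point functions \cite{BBR}.

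Less is known in the elliptic case. Bethe vectors were constructed in \cite{FHSY} under a constraint between the two boundaries (see also \cite{YZ}). Without the constraint, there is an inhomogeneous TQ equation with a pair of $Q$-functions \cite{CYSW}. There is also a solution by separation of variables for generic inhomogeneities \cite{FN,NT}, in which scalar products are determinants labelled by the inhomogeneities. Niccoli and Terras \cite{NT} brought these to Slavnov's form when the constraint holds. They also remark that an inhomogeneous TQ equation can be derived in general, but do not pursue it. The closed chain is treated in \cite{SZZ}. We know of no Slavnov formula for \eqref{Ham} with unconstrained fields.

Here we prove such a formula, \eqref{main}. It follows from the operator identity \eqref{op}, which needs neither Bethe equations nor any assumption on the parameters. The same identity gives the off-shell action of the transfer matrix and a TQ equation with $N$ roots that describes every eigenvalue. It also shows that the homogeneous chain has generically simple spectrum. The overlap with the reference vector is evaluated in \eqref{Z}, and its limit \eqref{ZXXZ} answers the question of \cite{BPS}.

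Several ideas are borrowed. The intertwining vectors are Baxter's \cite{Bax}, and the creation operators are those of \cite{FHSY}, used as in \cite{ABGP}. We characterize functions by their values at the inhomogeneities, following Korepin, Izergin and Tsuchiya \cite{Kor,Ize,Tsu}. Generating states by the transfer matrix is the starting point of \cite{MN}. The trigonometric form of the determinant \eqref{Dexp} appears in \cite{BPS}, with an eigenvalue in place of the transfer matrix.

\heading{R-matrix and K-matrices.}
Let $\theta_r$, $r=1,\dots,4$, be the Jacobi theta functions with quasi-periods $1$ and $\varpi$, and let $\vartheta_r$ be those with quasi-periods $1$ and $2\varpi$. We fix the crossing parameter $\eta$ and write
\[
[u]=\theta_1(u),\qquad u^*=-u-\eta,\qquad
\ket{x}=\begin{pmatrix}\vartheta_2(x)\\ \vartheta_3(x)\end{pmatrix},\qquad
\bra{x}=\big(\vartheta_3(x),\,-\vartheta_2(x)\big).
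\]
These vectors are even in $x$ and never vanish. Put $(S_1,S_2,S_3,S_4)=(1,\sigma^z,i\sigma^y,\sigma^x)$, and in $\CC^2\otimes\CC^2$ put $e_{1,2}=\frac12(\ket{{\downarrow\uparrow}}\mp\ket{{\uparrow\downarrow}})$ and $e_{3,4}=\frac12(\ket{{\downarrow\downarrow}}\pm\ket{{\uparrow\uparrow}})$. The standard formulas for products of two theta functions read
\begin{equation}\label{prod}
\bra{z+u}S_r\ket{z-u}=\theta_r(z)\theta_r(u),\qquad
\ket{z+u}\otimes\ket{z-u}=\sum_{r=1}^4\theta_r(z)\theta_r(u)\,e_r .
\end{equation}
In particular, $\langle y|x\rangle=[\frac{y+x}2][\frac{y-x}2]$. For generic $u$, the vectors in \eqref{prod} span $\CC^2\otimes\CC^2$ as $z$ varies. We denote the adjugate by $X^\vee=\sigma^yX^t\sigma^y$. It reverses products, and $X\ket x=\lambda\ket y$ implies $\bra xX^\vee=\lambda\bra y$.

Baxter's eight-vertex R-matrix is given by
\begin{equation}\label{R}
R(u)\,e_r=[u+\eta]\,\frac{\theta_r(\frac{u-\eta}2)}{\theta_r(\frac{u+\eta}2)}\,e_r .
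\end{equation}
It solves the Yang--Baxter equation. It satisfies $R_{12}=R_{21}$, $R(u)R(-u)=[\eta+u][\eta-u]$ and $R(0)=[\eta]\Pi$, where $\Pi$ is the permutation. Its adjugate in one space is $-R(u^*)$. We set $\check R=\Pi R$. From \eqref{prod} and \eqref{R} we get the first of the following relations. The other two are obtained from it by adjugation in both spaces and in one space:
\begin{align}
R_{12}(u)\ket{x\pm(u+\eta)}_1\ket{x}_2&=[u+\eta]\,\ket{x\pm u}_1\ket{x\pm\eta}_2,\label{V1}\\
\bra{x\pm(u+\eta)}_1\bra{x}_2R_{12}(u)&=[u+\eta]\,\bra{x\pm u}_1\bra{x\pm\eta}_2,\label{V2}\\
\bra{x-u}_1R_{12}(u)\ket{x}_2&=[u]\,\bra{x-u-\eta}_1\ket{x+\eta}_2.\label{V3}
\end{align}

The reflection equation
\begin{equation}\label{RE}
R_{12}(u-v)K_1(u)R_{12}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{12}(u-v)
\end{equation}
is solved by any linear combination of the four matrices $[2u]S_r/\theta_r(u)$ \cite{IK}. Up to normalization, we parametrize it by $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, as in \cite{YZ,NT}:
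\begin{equation}\label{K}
K(u;\alpha)=\frac{[2u]}2\sum_{r=1}^4(-1)^{r+1}\frac{\theta_r(\alpha_1)\theta_r(\alpha_2)\theta_r(\alpha_3)}{\theta_r(u)}\,S_r .
\end{equation}
This matrix is unchanged when two of the $\alpha_i$ change sign, and $K(u;\alpha)^\vee=K(-u;\alpha)=-K(u;-\alpha)$. Let $s=\alpha_1+\alpha_2+\alpha_3$ and $k(u)=\prod_{i=1}^3[u+\alpha_i]$. By \eqref{prod} and Jacobi's identity for products of four theta functions \cite[\S21.22]{WW},
\begin{equation}\label{Kf}
\bra{z-u}K(u)\ket{z+u}=[2u]f(z),\qquad f(z)=\Big[\frac{z-s}2\Big]\prod_{i=1}^3\Big[\frac{z+s}2-\alpha_i\Big].
\end{equation}
At $z=s$ this shows that $K(u)\ket{s+u}$ is proportional to $\ket{s-u}$. The value $z=-s-2u$ fixes the coefficient:
\begin{equation}\label{Kvec}
K(u)\ket{s+u}=k(u)\ket{s-u},\qquad\text{and hence}\qquad K(u)K(-u)=k(u)k(-u).
\end{equation}

The two boundaries are described by $K^-(u)=K(u;\alpha^-)$ and $K^+(u)=K(u^*;\alpha^+)$. We write $s^\pm$ and $k^\pm$ for $s$ and $k$ taken at $\alpha^\pm$. By \eqref{V3}, any matrix $X$ satisfies
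\[
\bra{z-u}\tr_a\big(X_aR_{a1}(2u)\Pi_{a1}\big)\ket{z+u}=[2u]\bra{z-u-\eta}X\ket{z+u+\eta}.
\]
Taking $X=K^+(u)=-K(u+\eta;-\alpha^+)$ and using \eqref{Kf}, we obtain the boundary crossing relation
\begin{equation}\label{bcross}
\tr_a\big(K_a^+(u)R_{a1}(2u)\Pi_{a1}\big)=[2u+2\eta]\,K_1(-u;\alpha^+).
\end{equation}

Given inhomogeneities $\bar x=\{x_1,\dots,x_N\}$, let
\[
T_a(u)=R_{a1}(u-x_1)\cdots R_{aN}(u-x_N),\qquad \hat T_a(u)=R_{aN}(u+x_N)\cdots R_{a1}(u+x_1),
\]
and
\begin{equation}\label{t}
\cU_a(u)=T_a(u)K_a^-(u)\hat T_a(u),\qquad t(u)=\tr_a\big(K_a^+(u)\,\cU_a(u)\big).
\end{equation}
The matrix $\cU(u)$ solves \eqref{RE}, and the operators $t(u)$ generate a commutative algebra $\cA$ \cite{Skl}. When all $x_j=0$, the logarithmic derivative of $t(u)$ at $u=0$ gives \eqref{Ham}, up to a factor and a constant. The couplings are $J_{x,y,z}=\theta_{4,3,2}(\eta)/\theta_{4,3,2}(0)$, and the fields are parametrized by $\alpha^\pm$ \cite{NT}.

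In the proofs all parameters are generic unless stated otherwise. Identities between holomorphic functions then extend by continuity.

\heading{Modified Bethe vectors.}
We use the functions
\begin{gather*}
Q(u,v)=[u-v][u+v+\eta]=\langle 2u+\eta|2v+\eta\rangle,\qquad F(u)=[2u][2u+2\eta],\\
V(u)=\prod_{j=1}^N[u+\eta-x_j][u+\eta+x_j].
\end{gather*}
A set in an argument of $Q$ or $F$ means a product over that set, and $\bar u_i=\bar u\setminus u_i$. We also put $\Delta(\bar u)=\prod_{i<j}Q(u_i,u_j)$ and $\Delta'(\bar u)=\prod_{i>j}Q(u_i,u_j)$.

Let $\Theta_n$ be the space of entire functions such that
\[
P(u^*)=P(u+1)=P(u),\qquad P(u+\varpi)=e^{-2\pi in(2u+\eta+\varpi)}P(u).
\]
These are the homogeneous polynomials of degree $n$ in the two components of $\ket{2u+\eta}$. Thus $\dim\Theta_n=n+1$, and each element is a multiple of some $Q(u,\bar v)$ with $n$ roots. The Lagrange and Vandermonde formulas hold with $Q(u,v)$ in place of $u-v$. Note that $F\in\Theta_4$. For vectors and operators, membership in $\Theta_n$ is meant entrywise.

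The modified creation operator is
\begin{equation}\label{B}
\cB(u;z)=\frac1{[2u]}\,\bra{z-u}_a\,\cU_a(u)\,\ket{z+u}_a .
\end{equation}
We recall why it has the properties
\begin{equation}\label{Bprop}
\cB(u;z+2\eta)\cB(v;z)=\cB(v;z+2\eta)\cB(u;z),\qquad \cB(\cdot\,;z)\in\Theta_N,\qquad t\in\Theta_{N+3}.
\end{equation}
For the first, write \eqref{RE} for $\cU$ in auxiliary spaces $a,b$. Take its matrix element between $\bra{z+\eta-u}_a\bra{z+2\eta-v}_b$ and $\ket{z+\eta+u}_a\ket{z+v}_b$. By \eqref{V1}--\eqref{V3}, the two sides become the two products in \eqref{Bprop}, each multiplied by $[u-v+\eta][u+v][2u][2v]$.

For the second, note that $\hat T_a(u)=(-1)^NT_a(u^*)^\vee$. Hence there is a vector $\varkappa(u)\in\CC^2\otimes\CC^2$, depending only on $K^-(u)$, such that
\[
[2u]\cB(u;z)=(-1)^N\bra{z-u}_a\bra{z+u}_b\,T_a(u)T_b(u^*)\,\varkappa(u).
\]
By \eqref{V2}, $\bra{z-u^*}_a\bra{z+u^*}_b\check R_{ab}(u-u^*)=[2u+2\eta]\bra{z-u}_a\bra{z+u}_b$. For $N=0$, this and \eqref{Kf} give $\check R(u-u^*)\varkappa(u)=-[2u]\varkappa(u^*)$. Moving $\check R_{ab}(u-u^*)$ through $T_a(u)T_b(u^*)$ then yields $\cB(u^*;z)=\cB(u;z)$. The zeros of $[2u]$ and $[2u^*]$ are distinct, so $\cB$ has no poles.

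To find its quasi-periods, let $\omega=0,\frac12,\frac{1+\varpi}2,\frac\varpi2$ be the zero of $\theta_r$ for $r=1,2,3,4$. Put $E(x)=1$ for $r=1,2$ and $E(x)=e^{-2\pi ix}$ for $r=3,4$. Put $\varsigma=1$ for $r=1$ and $\varsigma=-1$ otherwise. Then
\begin{equation}\label{qp}
\begin{gathered}
{}[x+\omega]=\varsigma E(x)[x-\omega],\qquad \theta_r(x)=\mathrm{const}\cdot E(-x/2)[x+\omega],\\
S_rR(x+\omega)=\varsigma E(x+\eta/2)R(x-\omega)S_r,
\end{gathered}
\end{equation}
where $S_r$ acts in the first space. Under $u\to u+2\omega$, the matrix $K^-$ and the vectors in \eqref{B} are transformed by the same $S_r$, up to scalars. So $\cB$ acquires a scalar multiplier, which is $1$ for $N=0$ by \eqref{Kf}. The $2N$ R-matrices contribute the multiplier of $\Theta_N$.

Finally, write $\cU(u)=\sum_rS_r\,\cU^{(r)}(u)$. By \eqref{prod}, each $\theta_r(u)\cU^{(r)}(u)/[2u]$ lies in $\Theta_N$. By \eqref{K}, $t(u)$ is a linear combination of these functions multiplied by $F(u)/(\theta_r(u)\theta_r(u+\eta))\in\Theta_3$. This proves \eqref{Bprop}.

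The reference vector is
\begin{equation}\label{Om}
\ket\Omega=\bigotimes_{j=1}^N\ket{s^-+(N-j)\eta-x_j}.
\end{equation}
Applying \eqref{V1} with the upper sign $N$ times, then \eqref{Kvec}, then \eqref{V1} with the lower sign $N$ times, we find
\begin{equation}\label{hw}
\cU_a(u)\ket{s^-+N\eta+u}_a\ket\Omega=k^-(u)V(u)\ket{s^-+N\eta-u}_a\ket\Omega .
\end{equation}
We define the modified Bethe vector by
\begin{equation}\label{Psi}
\ket{\Psi(\bar u)}=\cB(u_1;s^+-\eta)\,\cB(u_2;s^+-3\eta)\cdots\cB(u_N;s^+-(2N-1)\eta)\ket\Omega .
\end{equation}
By \eqref{Bprop}, it is symmetric in $\bar u$ and lies in $\Theta_N$ in each variable. It depends on $K^+$ only through $s^+$.

\heading{The Baxter operator.}
The boundary parameters enter below through the point
\begin{equation}\label{c}
c=\tfrac12\big(s^++s^--(N+1)\eta\big).
\end{equation}
Define
\begin{gather}
\phi(u)=\frac{[2u+2\eta]}{[2u+\eta]}\,\frac{[c-u]}{[c+u]}\,k^+(u)k^-(u)V(u),\label{phi}\\
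H(u)=\frac{k^+(-c)k^-(-c)}{V(c^*)}\,\frac{F(u)V(u)V(u^*)}{Q(u,-c)} .\label{H}
\end{gather}
For $P\in\Theta_N$, set
\begin{equation}\label{L}
\cY_P(u)=\phi(u)P(u-\eta)+\phi(u^*)P(u+\eta)+H(u)P(c),\qquad
\cL P(u)=\frac{t(u)P(u)-\cY_P(u)}{F(u)} .
\end{equation}
When $P=Q(\cdot,\bar v)$, we write $\cY_P(u)=\cY(u|\bar v)$ and
\begin{equation}\label{Lam}
\Lambda(u|\bar v)=\frac{\cY(u|\bar v)}{Q(u,\bar v)} .
\end{equation}
We claim that
\begin{equation}\label{deg}
\cL P\in\Theta_{2N-1}\qquad\text{for all }P\in\Theta_N .
\end{equation}

First we show that $\cY_P\in\Theta_{2N+3}$. The multipliers of a product $\prod_i[m_iu+a_i]^{\epsilon_i}$ are determined by $\sum\epsilon_im_i^2$ and $\sum\epsilon_im_ia_i$. For $\Theta_n$ these sums are $2n$ and $n\eta$. For $\phi(u)P(u-\eta)$ they are $4N+6$ and $(N+2)\eta+s^++s^--2c=(2N+3)\eta$, as required. The second term of $\cY_P$ is the image of the first under $u\to u^*$, and $H$ is invariant and has the same multipliers. The simple poles at $[2u+\eta]=0$ cancel by this symmetry. The pole of the first term at $u=-c$ is cancelled by $H(u)P(c)$, because $P(-c-\eta)=P(c)$ and $V((-c)^*)=V(c^*)$. The pole at $(-c)^*$ cancels by symmetry.

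It remains to see that $tP-\cY_P$ vanishes at the zeros of $F$, that is, at the four half-periods $\omega$ and their images $\omega^*$. Since $\phi(\omega^*)=H(\omega)=0$, we need $t(\omega)P(\omega)=\phi(\omega)P(\omega-\eta)$. The matrix $K^-(\omega)$ is a multiple of $S_r$. So \eqref{qp} and unitarity give $\cU(\omega)=E(-N\eta/2)V(\omega)K^-(\omega)$. Also $P(\omega)=E(N\eta)P(\omega-\eta)$ and $[c-\omega]=\varsigma E(-c)[c+\omega]$. The required equality thus becomes
\[
\tr K^+(\omega)K^-(\omega)=\varsigma E\Big(\frac{\eta-s^+-s^-}2\Big)\frac{[2\omega+2\eta]}{[2\omega+\eta]}\,k^+(\omega)k^-(\omega).
\]
By \eqref{K} and \eqref{qp}, each side is a multiple of $[2\omega+2\eta]\prod_i\theta_r(\alpha_i^+)\theta_r(\alpha_i^-)/\theta_r(\omega+\eta)$, with a coefficient independent of $\eta$ and $\alpha^\pm$. For $\alpha^+=\alpha^-$ and $\eta\to0$, both sides tend to $2k^-(\omega)k^-(-\omega)$. This proves \eqref{deg}.

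Now let $P_1,\dots,P_N$ be a basis of $\Theta_{N-1}$, and define an element of $\cA$ by
\begin{equation}\label{D}
\cD(\bar u)=\frac{\det_N\big(\cL(Q(\cdot,c)P_j)(u_i)\big)}{\det_N\big(P_j(u_i)\big)} .
\end{equation}
It does not depend on the basis. The choice $P_j=Q(\cdot,\bar u_j)$ gives
\begin{equation}\label{Dexp}
\cD(\bar u)=\frac1{F(\bar u)}\det_N\left(\delta_{ij}\,Q(u_i,c)\,t(u_i)-\frac{\cY(u_i|\{c,\bar u_j\})}{Q(u_j,\bar u_j)}\right).
\end{equation}
By \eqref{deg}, $\cD(\bar u)$ is symmetric and lies in $\Theta_N$ in each variable. The function $H$ does not occur in it. Every other denominator in \eqref{L} depends on $u$ and was shown to give no pole. Hence $\cD$ is also entire in $\eta$, $\bar x$ and $\alpha^\pm$.

\heading{Values at the inhomogeneities.}
Put $y=x_1$. A prime on $\cU$, $\cB$, $V$, $\Omega$ or $\Psi$ refers to the chain on the sites $2,\dots,N$, so that $\cU_a(u)=R_{a1}(u-y)\cU_a'(u)R_{a1}(u+y)$. Relations \eqref{V1}--\eqref{V3} give
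\begin{align}
\cB(u;z)\ket{z-\eta-y}_1&=Q(u,y)\,\ket{z+\eta-y}_1\,\cB'(u;z-\eta),\label{B1}\\
\bra{z+\eta-y}_1\cB(u;z)&=Q(u,-y)\,\cB'(u;z+\eta)\,\bra{z-\eta-y}_1.\label{B2}
\end{align}
At $u=-y$, the last factor of $\cU$ is $[\eta]\Pi_{a1}$. Using \eqref{hw} for the short chain and then \eqref{V3}, we get
\[
\cB(-y;z)\ket\Omega=[\eta]\,k^-(-y)V'(-y)\,\langle z-\eta+y|s^-+(N-1)\eta+y\rangle\;\ket{z+\eta-y}\otimes\ket{\Omega'}.
\]
We apply this to the rightmost operator in \eqref{Psi}, and \eqref{B1} to the others. For a set $\bar u$ of $N-1$ variables, the result is
\begin{equation}\label{rec}
\ket{\Psi(\bar u,-y)}=[\eta][c-s^--(N-1)\eta][c+y]\,k^-(-y)V'(-y)\,Q(\bar u,y)\;\ket{s^+-y}\otimes\ket{\Psi'(\bar u)} .
\end{equation}
Here $\Psi'$ is built with $s^+-\eta$ in place of $s^+$. This leaves $c$ unchanged.

Next we use operators $I$ such that $I\,\cU(u)=\cU^{\rm new}(u)\,I$, where $\cU^{\rm new}$ has modified inhomogeneities. The Yang--Baxter and reflection equations provide the three listed below. By \eqref{V1}, \eqref{Kvec} and \eqref{hw}, each sends $\ket\Omega$ to a multiple of $\ket{\Omega^{\rm new}}$. It therefore sends $\ket{\Psi(\bar u)}$ to the same multiple of $\ket{\Psi^{\rm new}(\bar u)}$.
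\begin{equation}\label{int}
\begin{array}{l|l|l}
I&\text{change of }\bar x&\text{multiple}\\ \hline
\check R_{j,j+1}(x_{j+1}-x_j)&x_j\leftrightarrow x_{j+1}&[x_{j+1}-x_j+\eta]\\
K^-_N(-x_N)&x_N\to-x_N&k^-(-x_N)\\
\cU_1'(-y)&y\to-y&k^-(-y)V'(-y)
\end{array}
\end{equation}
The last operator is part of the transfer matrix. Indeed, $R(0)=[\eta]\Pi$ and \eqref{bcross} give
\begin{equation}\label{ty}
t(-y)=[\eta][2\eta-2y]\,K_1(y;\alpha^+)\,\cU_1'(-y),\qquad
t(y)=[\eta][2\eta+2y]\,\cU_1'(y)\,K_1(-y;\alpha^+).
\end{equation}
We also have
\begin{equation}\label{phiy}
\phi(y)=[\eta][2\eta+2y]\frac{[c-y]}{[c+y]}\,k^+(y)k^-(y)V'(y),\qquad \phi((\pm y)^*)=H(\pm y)=0 .
\end{equation}

We now show that both $X=\ket\Psi$ and $X=\cD$ satisfy
\begin{equation}\label{key}
F(y)\,Q(\bar u,y)\,t(-y)X(\bar u,y)=-F(-y)\,\phi(y)\,Q(\bar u,-y)\,X(\bar u,-y).
\end{equation}
For $X=\ket\Psi$, apply \eqref{ty}. By \eqref{int}, the factor $\cU_1'(-y)$ turns $\ket{\Psi(\bar u,y)}$ into a multiple of the same vector for the chain with first inhomogeneity $-y$. That vector is given by \eqref{rec} with $y\to-y$, so its first tensor factor is $\ket{s^++y}$. By \eqref{Kvec}, $K_1(y;\alpha^+)$ sends this factor to $k^+(y)\ket{s^+-y}$. Thus
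\[
t(-y)\ket{\Psi(\bar u,y)}=[\eta][2\eta-2y]\,k^+(y)k^-(y)V'(y)\,\frac{[c-y]\,Q(\bar u,-y)}{[c+y]\,Q(\bar u,y)}\,\ket{\Psi(\bar u,-y)},
\]
which is \eqref{key} in view of \eqref{phiy}.

For $X=\cD$, the unitarity of $R$ and $K$ together with \eqref{ty} gives $t(y)t(-y)=\phi(y)\phi(-y)$. Since $P(y-\eta)=P(-y)$, we have $F(\pm y)\cL P(\pm y)=t(\pm y)P(\pm y)-\phi(\pm y)P(\mp y)$. Therefore
\begin{equation}\label{row}
F(y)\,t(-y)\,\cL P(y)=-F(-y)\,\phi(y)\,\cL P(-y)\qquad\text{for all }P\in\Theta_N .
\end{equation}
Applied to the last row of \eqref{D}, this is \eqref{key}.

The exchange operators in \eqref{int} are invertible, and $\phi$ and $H$ are symmetric in $\bar x$. So \eqref{key} and \eqref{row} hold for each of $y=x_1,\dots,x_N$.

\heading{Bethe vectors as determinants.}
A symmetric function $X$ of $N$ variables, lying in $\Theta_N$ in each, is determined by its values on the $N$-element subsets of the $2N$ points $\pm x_j$. Indeed, these functions form a space of dimension $\binom{2N}N$. The product $Q(\bar u,\bar y)$, where $\bar y$ is such a subset, vanishes on every subset except the complement of $\bar y$. So these products form a basis, dual to the evaluations up to scalars.

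Suppose that $X$ satisfies \eqref{key}. Taking $y\in\bar u$ shows that $X$ vanishes on the subsets that contain both $x_j$ and $-x_j$. Every other subset is reached from $\bar x$ by changes of sign, and \eqref{key} gives the effect of each change. Hence $X(\bar u)=G(\bar u)X(\bar x)$, with $G(\bar u)\in\cA$ independent of $X$. We apply this to $\ket\Psi$ and to $\cD$. Since $\cA$ is commutative,
\begin{equation}\label{swap}
\cD(\bar w)\ket{\Psi(\bar u)}=\cD(\bar u)\ket{\Psi(\bar w)}\qquad\text{for all }\bar u,\bar w .
\end{equation}

We evaluate both objects on the string $\bar w=\{w_0,\dots,w_{N-1}\}$, where $w_n=c+n\eta$. For $u=w_n^*$ and $z=s^+-(2N-2n-1)\eta$, we have $z+u=-(s^-+N\eta+u)$. Since $\ket x$ is even, \eqref{hw} applies and gives
\begin{equation}\label{Bw}
\cB\big(w_n;s^+-(2N-2n-1)\eta\big)\ket\Omega=[s^--c+(N-1-n)\eta]\,k^-(w_n^*)V(w_n^*)\ket\Omega .
\end{equation}
Thus $\ket{\Psi(\bar w)}$ is $\ket\Omega$ times the product of these coefficients.

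Now let $P(c)=0$. Since also $\phi(c)=0$, the quantity $F(w_n)\cL P(w_n)$ equals $-\phi(w_n^*)P(w_{n+1})$ plus a combination of $P(w_1),\dots,P(w_n)$. So the matrix in the numerator of \eqref{D} is a triangular matrix times the matrix $\big(Q(w_{n+1},c)P_j(w_{n+1})\big)$. The Vandermonde formula gives
\[
\cD(\bar w)=\prod_{n=0}^{N-1}\frac{-\phi(w_n^*)\,Q(w_N,w_n)}{F(w_n)} .
\]
The $n$-th factor is $k^+(w_n^*)k^-(w_n^*)V(w_n^*)$ multiplied by
\[
\frac{[(N-n)\eta]\,[2c+(n+1)\eta]\,[2c+(N+n+1)\eta]}{[(n+1)\eta]\,[2c+(2n+1)\eta]\,[2c+(2n+2)\eta]},
\]
and the product of these fractions over $n$ is $1$. Therefore $\cD(\bar w)$ is the scalar
\begin{equation}\label{Gam}
\Gamma=\prod_{n=1}^Nk^+(-c-n\eta)\,k^-(-c-n\eta)\,V(-c-n\eta).
\end{equation}
Substituting \eqref{Bw} and \eqref{Gam} in \eqref{swap}, we obtain the operator identity
\begin{equation}\label{op}
\ket{\Psi(\bar u)}=\nu\,\cD(\bar u)\ket\Omega,\qquad
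\nu=\prod_{n=1}^N\frac{[s^--c+(n-1)\eta]}{k^+(-c-n\eta)} .
\end{equation}
\emph{After the denominator of $\nu$ is cleared, \eqref{op} holds for all values of $\bar u$, $\bar x$, $\eta$ and $\alpha^\pm$.}

From now on we assume $\Gamma\ne0$, so that $\nu$ and $H$ are finite. For any fixed $\eta$ and $\bar x$, this excludes only an explicit set of hyperplanes in the boundary parameters.

\heading{Off-shell equations and the spectrum.}
By \eqref{deg}, $\cL P$ can be interpolated from its values at the $2N$ points $\pm x_j$. By \eqref{row}, it follows that $\cL P(u)=\sum_{j=1}^NA_j(u)\cL P(x_j)$, with $A_j(u)\in\cA$ independent of $P$. Hence
\begin{equation}\label{rank}
\det_{N+1}\big(\cL P^{(j)}(u_i)\big)_{i,j=0}^N=0\qquad\text{for any }P^{(0)},\dots,P^{(N)}\in\Theta_N .
\end{equation}
By continuity this holds for all $\bar x$. Take $u_0=u$, $P^{(0)}=Q(\cdot,\bar u)$ and $P^{(j)}=Q(\cdot,c)P_j$ for $j\ge1$. Expansion along the column $j=0$ gives
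\begin{equation}\label{off}
t(u)\cD(\bar u)=\Lambda(u|\bar u)\cD(\bar u)+\sum_{i=1}^N\frac{F(u)}{F(u_i)}\,\frac{\cY(u_i|\bar u)}{Q(u_i,\{u,\bar u_i\})}\,\cD(\{u,\bar u_i\}).
\end{equation}
By \eqref{op}, the vectors $\ket{\Psi(\bar u)}$ obey the same off-shell equation.

We call $\bar v$ \emph{admissible} if $F(v_i)$, $[2v_i+\eta]$, $Q(v_i,c)$ and $Q(v_i,v_j)$ for $i\ne j$ are all nonzero. We call it \emph{on-shell} if, in addition, it solves the Bethe equations $\cY(v_i|\bar v)=0$ for $i=1,\dots,N$. In that case $t(u)\cD(\bar v)=\Lambda(u|\bar v)\cD(\bar v)$.

Conversely, let $\Lambda(u)$ be any eigenvalue of the commuting family $t(u)$. Write $\cL_\Lambda$ and $\cD_\Lambda$ for $\cL$ and $\cD$ with $t$ replaced by $\Lambda$. By \eqref{rank}, $\cL_\Lambda$ has rank at most $N$ on $\Theta_N$. Since $\cD_\Lambda(\bar w)=\Gamma\ne0$, it is injective on the hyperplane $P(c)=0$. So its kernel is a line outside this hyperplane. \emph{Every eigenvalue therefore has the form $\Lambda(u|\bar v)$, for a function $Q(\cdot,\bar v)\in\Theta_N$ that is unique up to a factor and does not vanish at $c$.} No condition on the inhomogeneities is involved beyond $\Gamma\neq0$.

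Next, suppose that $[\eta]\ne0$ and $[\eta-x_i\pm x_j]\ne0$ for $i<j$. This includes the homogeneous chain. We show by induction on $N$ that, for generic $\alpha^\pm$, the vectors $\ket{\Psi(\bar u)}$ span the whole space. By \eqref{rec}, their span contains $\ket{s^+-y}\otimes(\CC^2)^{\otimes(N-1)}$, which is the kernel of $\bra{s^+-y}_1$. By \eqref{B2}, $\bra{s^+-y}_1\Psi(\bar u)\rangle$ equals
\[
Q(\bar u,-y)\,[c-y][c-s^--(N-1)\eta]\;\cB'(u_1;s^+)\cdots\cB'(u_N;s^+-(2N-2)\eta)\ket{\Omega'}.
\]
Set $u_N=c$. As in \eqref{Bw}, the rightmost operator then multiplies $\ket{\Omega'}$ by a generically nonzero scalar. What remains is a Bethe vector of the short chain, with $s^++\eta$ in place of $s^+$. These vectors span by induction, which proves the claim.

By \eqref{op}, \emph{$\ket\Omega$ is then a cyclic vector for $\cA$.} In particular, $\langle\chi|\Omega\rangle\ne0$ for every left eigenvector $\bra\chi$.

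As in \cite{MTV}, cyclicity and Hermiticity together give simple spectrum. Take all $x_j=0$, real $\eta\notin\mathbb Z$ and imaginary $\varpi$. The transfer matrix is polynomial in the eight coefficients of $K^\pm$ with respect to the matrices $[2u]S_r/\theta_r(u)$. The existence of a cyclic vector is a nonempty Zariski-open condition on these coefficients. The coefficients for which $K^\pm(u)$ are Hermitian at real $u$ form a real form of $\CC^8$, so this form meets the open set. At a common point, $t(u)$ is Hermitian for real $u$, so $\cA$ is diagonalizable. Having a cyclic vector, it has $2^N$ distinct joint eigenvalues. This property is again Zariski-open. Thus \emph{the homogeneous chain has simple spectrum for generic boundary parameters}, for these $\eta$ and $\varpi$, and hence also for generic $\eta$ and $\varpi$.

\heading{Dual vectors and their overlap with the reference vector.}
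Let $\tilde s^\pm=\alpha_3^\pm-\alpha_1^\pm-\alpha_2^\pm$. We define
\begin{equation}\label{dual}
\bra{\tilde\Omega}=\bigotimes_{j=1}^N\bra{\tilde s^--(N-j)\eta-x_j},\qquad
\bra{\Psi(\bar v)}=\nu\,\bra{\tilde\Omega}\cD(\bar v).
\end{equation}
By \eqref{off}, $\bra{\Psi(\bar v)}t(u)=\Lambda(u|\bar v)\bra{\Psi(\bar v)}$ when $\bar v$ is on-shell. By \eqref{op}, for any $\bar v$,
\[
Z(\bar v):=\langle\Psi(\bar v)|\Omega\rangle=\langle\tilde\Omega|\Psi(\bar v)\rangle .
\]

There is a second family of dual vectors, made of creation operators:
\begin{equation}\label{dual2}
\bra{\tilde\Psi(\bar v)}=\bra{\tilde\Omega}\cB(v_1;\tilde s^++(2N-1)\eta)\cdots\cB(v_N;\tilde s^++\eta)=\tilde\nu\,\bra{\tilde\Omega}\tilde\cD(\bar v).
\end{equation}
Here the tilde on $\nu$ and $\cD$, and below on $\Lambda$ and $\phi$, means that $\alpha_3^\pm\to-\alpha_3^\pm$ in all scalar functions, while $t(u)$ is kept. To prove \eqref{dual2}, write \eqref{op} for the chain with inhomogeneities $-\bar x$ and parameters $(\alpha_1^\pm,\alpha_2^\pm,-\alpha_3^\pm)$. Then take the adjugate in every tensor factor. This fixes $R$ and sends the K-matrices of that chain to $-K^\pm$. So it sends the transfer matrix of that chain to $t(u)$, its operator $\cB(u;z)$ to $\cB(u;-z)$, and its reference vector to $\bra{\tilde\Omega}$. The same argument carries \eqref{off} over to $\tilde\cD$. Note that $\langle\tilde\Psi(\bar v)|\Omega\rangle$ is $Z(\bar v)$ with $s^+$ replaced by $\tilde s^++2N\eta$.

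We now compute $Z$ for arbitrary $s^+$. In this computation $\alpha_i$ stands for $\alpha_i^-$. The covector $\bra{\tilde\Omega}$ behaves well under the first two operators of \eqref{int}. For the exchange, \eqref{V2} gives $\bra{\tilde\Omega^{\rm new}}I=[x_{j+1}-x_j+\eta]\bra{\tilde\Omega}$. For the reflection, the adjugate of \eqref{Kvec} at the parameters $(-\alpha_1,-\alpha_2,\alpha_3)$ gives
\[
\bra{\tilde s^-+x}K^-(-x)=[\alpha_1-x][\alpha_2-x][\alpha_3+x]\,\bra{\tilde s^--x}.
\]
Comparison with \eqref{int} shows that $Z/\prod_j[\alpha_3-x_j]$ is invariant under permutations and sign changes of the $x_j$. Pairing \eqref{rec} with $\bra{\tilde\Omega}$, we get
\begin{equation}\label{Zrec}
Z(\bar v,-y)=[\eta][c-s^--(N-1)\eta][\alpha_3-c-N\eta][\alpha_3-y]\,g(y)V'(-y)Q(\bar v,y)\,Z'(\bar v),
\end{equation}
where $Z'$ is the overlap for the short chain and
\begin{equation}\label{g}
g(y)=[\alpha_1-y][\alpha_2-y][c+y][c+\eta-\alpha_1-\alpha_2-y].
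\end{equation}
Since $c$ is unchanged in \eqref{rec}, the short chain has the same function $g$.

Consider
\begin{equation}\label{KK}
\begin{gathered}
\cK(\bar v)=\frac{Q(\bar v,\bar x)\,Q(\bar v,-\bar x)}{\Delta(\bar v)\prod_{i<j}[x_j-x_i][x_j+x_i]}\,\det_N\big(m(v_i,x_j)\big),\\
m(v,x)=\frac1{[2x]}\left(\frac{g(x)}{Q(v,-x)}-\frac{g(-x)}{Q(v,x)}\right).
\end{gathered}
\end{equation}
This function is symmetric in $\bar v$, lies in $\Theta_N$ in each $v_i$, and is invariant under permutations and sign changes of the $x_j$. At $v_1=-y$, only the pole of $m(v_1,x_1)$ contributes. Using $Q(-y,y)=-[2y][\eta]$, we find
\[
\cK(-y,\bar v)=-[\eta]\,g(y)V'(-y)Q(\bar v,y)\,\cK'(\bar v).
\]
This recursion and \eqref{Zrec}, together with the symmetry in $\bar x$, fix $\cK$ and $Z$ at the $2N\ge N+1$ values $\pm x_j$ of one variable. That is enough to determine an element of $\Theta_N$. By induction on $N$, starting from $Z=\cK=1$ at $N=0$,
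\begin{equation}\label{Z}
Z(\bar v)=\cK(\bar v)\prod_{n=1}^N[s^--c+(n-1)\eta]\,[\alpha_3^--c-n\eta]\,[\alpha_3^--x_n].
\end{equation}
This is a modified version of the determinant of Tsuchiya \cite{Tsu} and of its elliptic extensions \cite{Fil,Yetal}. As $m$ is even in $x$, the homogeneous limit is immediate:
\[
\frac{\det_N\big(m(v_i,x_j)\big)}{\prod_{i<j}[x_j-x_i][x_j+x_i]}\ \longrightarrow\ \theta_1'(0)^{-N(N-1)}\det_N\left(\frac{\partial_x^{2j-2}m(v_i,x)|_{x=0}}{(2j-2)!}\right).
\]

\heading{Determinant formula.}
Let $\bra\chi$ be any covector with $\bra\chi t(u)=\Lambda(u)\bra\chi$. Then \eqref{op} gives at once
\begin{equation}\label{chi}
\langle\chi|\Psi(\bar u)\rangle=\nu\,\langle\chi|\Omega\rangle\,\cD_\Lambda(\bar u).
\end{equation}
Suppose that $\Lambda=\Lambda(\cdot|\bar v)$ with $\bar v$ on-shell, and put $P=Q(\cdot,\bar v)$. Then $\cL_\Lambda P=0$. Since $\cY_P$ is linear in $P$,
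\[
Q(u,\bar v)\,\partial_{v_i}\Lambda(u|\bar v)=-F(u)\,\cL_\Lambda(\partial_{v_i}P)(u).
\]
The function $\partial_vQ(\cdot,v)\in\Theta_1$ is a combination of $Q(\cdot,v)$ and $Q(\cdot,c)$. Evaluation at $v$ shows that the second coefficient is $-\theta_1'(0)[2v+\eta]/Q(v,c)$. Hence
\[
Q(u,\bar v)\,\partial_{v_i}\Lambda(u|\bar v)=\frac{\theta_1'(0)[2v_i+\eta]}{Q(v_i,c)}\,F(u)\,\cL_\Lambda\big(Q(\cdot,c)Q(\cdot,\bar v_i)\big)(u).
\]
So the basis $P_j=Q(\cdot,\bar v_j)$ turns the numerator of \eqref{D} into a Jacobian. For this basis the denominator is $\Delta(\bar u)\Delta'(\bar v)$. Taking $\bra\chi=\bra{\Psi(\bar v)}$ in \eqref{chi}, we arrive at our main result.

\emph{Let $\Gamma\neq0$, let $\bar v$ be on-shell, and let $\bar u$ be arbitrary. Then}
\begin{equation}\label{main}
\langle\Psi(\bar v)|\Psi(\bar u)\rangle=\nu\,Z(\bar v)\prod_{i=1}^N\frac{Q(v_i,c)}{\theta_1'(0)[2v_i+\eta]}\;
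\frac{\det_N\big(Q(u_j,\bar v)\,\partial_{v_i}\Lambda(u_j|\bar v)\big)}{F(\bar u)\,\Delta(\bar u)\,\Delta'(\bar v)},
\end{equation}
\emph{where $\nu$, $Z$ and $\Lambda$ are given by \eqref{op}, \eqref{Z} and \eqref{Lam}.}

The norm follows by setting $\bar u=\bar v$. Since $\partial_u\cY(u|\bar v)=\Lambda(v_j|\bar v)P'(v_j)$ at $u=v_j$, the determinant in \eqref{main} becomes the Gaudin determinant $\det_N\big(\frac{d}{dv_i}\cY(v_j|\bar v)\big)$.

The second dual family is covered by \eqref{chi} as well. When $\bar v$ is on-shell for the Bethe equations with tildes, we take $\bra\chi=\bra{\tilde\Psi(\bar v)}$ and $\Lambda=\tilde\Lambda(\cdot|\bar v)$. The overlap is then \eqref{Z} with $s^+\to\tilde s^++2N\eta$.

These results extend to arbitrary spins. Divide the sites into consecutive blocks of lengths $n_1,n_2,\dots$, and take $x_{j+1}=x_j-\eta$ inside each block. The operator $\check R(-\eta)$ is a multiple of the antisymmetrizer. So, by the first line of \eqref{int}, the subspace $\bigotimes_l\mathrm{Sym}^{n_l}\CC^2$ is invariant under $\cU(u)$. Up to a scalar factor, the restriction is by definition the fused monodromy matrix of the chain with spins $n_l/2$ \cite{KRS}. The vector \eqref{Om} lies in this subspace, because its factors coincide within each block. Since \eqref{op}, \eqref{off}, \eqref{Z} and \eqref{main} hold for these $\bar x$, they hold for the fused chain with $N=\sum_ln_l$.

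\heading{XXZ limit.}
We pass to the notation of \cite{BPS}, where the boundary parameters are $\kappa,\tilde\kappa,\xi,\tilde\xi$ and $\tau,\tilde\tau,\mu,\tilde\mu$. Let $p=e^{i\pi\varpi}\to0$, with $q=e^{i\pi\eta}$ fixed and
\[
\big(e^{i\pi\alpha_j^-}\big)_{j=1}^3=\Big(i\mu,\,-\frac i{\tilde\mu},\,\frac{i\tau}{p^{1/2}\tilde\tau}\Big),\qquad
\big(e^{i\pi\alpha_j^+}\big)_{j=1}^3=\Big(i\tilde\xi,\,-\frac i\xi,\,-\frac{i\tilde\kappa}{p^{1/2}\kappa}\Big).
\]
Then $s^\pm$, $\tilde s^\pm$ and $c$ are all equal to $-\varpi/2$ plus a fixed number. With $X=e^{i\pi x}$, all the limits below follow from
\[
[x]\sim-ip^{1/4}(X-X^{-1}),\qquad [x-\tfrac\varpi2]\sim-ip^{-1/4}X,\qquad \ket{x-\tfrac\varpi2}\to(X,1)^t .
\]
From now on $u$, $v_i$ and $x_j$ denote the exponentiated variables, and $b(u)=(u-u^{-1})/(q-q^{-1})$.

The matrices $R$, $K^-$ and $K^+$ are asymptotic to those of \cite{BPS}, multiplied by $-ip^{1/4}(q-q^{-1})$, $ip^{1/4}\tilde\tau^{-2}$ and $-ip^{1/4}\kappa^{-2}$ respectively. For $K^\pm$ this is seen from \eqref{Kvec} at $s^\pm$ and $\tilde s^\pm$, since these two relations determine the matrix. After the corresponding rescaling, $Q(u,v)$ becomes $b(u/v)b(quv)$, while $Q(u,c)$ becomes independent of $u$. The functions $\phi(u)$ and $H(u)Q(c,\bar v)$ become the functions $\phi$ and $H$ of \cite{BPS}. The function $\tilde\phi$ has the same limit as $\phi$, so our two dual families become proportional.

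The operator \eqref{B} becomes $\cB(u;z)=(1,-z/u)\,\cU(u)\,(zu,1)^t/b(u^2)$. The creation and annihilation operators of \cite{BPS} are
\[
\mathscr B(u,m)=\frac{qu\,b(u^2)}{\gamma_{m+1}}\,\cB(u;\beta q^m),\qquad
\mathscr C(u,m)=-\frac{qu\,b(u^2)}{\gamma_{m-1}}\,\cB(u;\alpha q^{-m}),
\]
where $\gamma_m=\alpha q^{-m}-\beta q^m$, $\alpha=-i\frac{\tilde\kappa\xi}{\kappa\tilde\xi}q^{1+2N}$ and $\beta=-i\frac{\tilde\kappa\tilde\xi}{\kappa\xi}q^{1-2N}$. Their reference vectors $\ket N$ and $\bra N$ are the limits of $\ket\Omega$ and $\bra{\tilde\Omega}$, with the second component of each factor normalized to $1$. Their Bethe vectors are
\begin{align*}
\ket{\Psi(\bar u)}&=\mathscr B(u_1,2N-2)\cdots\mathscr B(u_N,0)\ket N,\\
\bra{\Psi(\bar v)}&=\bra N\mathscr C(v_1,2)\cdots\mathscr C(v_N,2N).
\end{align*}
In this normalization, with $F(u)=u^{-1}b(q^2u^2)$, the identity \eqref{op} becomes
\begin{equation}\label{opXXZ}
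\ket{\Psi(\bar u)}=\frac{C_N}{F(\bar u)}\det_N\left(\delta_{ij}t(u_i)-\frac{\phi(u_i)Q(q^{-1}u_i,\bar u_j)+\phi(q^{-1}u_i^{-1})Q(qu_i,\bar u_j)}{Q(u_j,\bar u_j)}\right)\ket N .
\end{equation}
Writing $(a;q)_N=\prod_{n=0}^{N-1}(1-aq^n)$, the constant is
\[
C_N=\left(\frac{i\tilde\xi}{q^N(q-q^{-1})\kappa\tilde\kappa\xi}\right)^{N}
\frac{\big(-\frac{\tilde\kappa\tilde\tau\tilde\mu\tilde\xi}{\kappa\tau\mu\xi}q^{1-3N};q^2\big)_N}
{\big(\frac{\tilde\xi^2}{\xi^2}q^{2-4N};q^4\big)_N\,\big(-\frac{\tilde\kappa\tilde\tau\tilde\mu\xi}{\kappa\tau\mu\tilde\xi}q^{1-N};q^2\big)_N}.
\]
Pairing \eqref{opXXZ} with an on-shell dual vector gives the main formula of \cite{BPS}. The constant $C_N$ agrees with the one found there by a different method.

The factor left open in \cite{BPS} comes from \eqref{Z} at $s^+\to\tilde s^++2N\eta$. Put $s=i\frac{\mu\tau}{\tilde\mu\tilde\tau}$ and $\tilde s=i\frac{\tilde\mu\tau}{\mu\tilde\tau}$. After rescaling, $g$ becomes
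\[
g(y)=i\tau\tilde\tau\,(\mu y^{-1}+\mu^{-1}y)(\tilde\mu y+\tilde\mu^{-1}y^{-1}),
\]
and the product in \eqref{Z} becomes
\[
\prod_{n=1}^N\frac{s\tilde s}{x_n}\Big(1-\frac{\alpha}{s}q^{-N-2n}\Big)\Big(1-\frac{\alpha}{\tilde s}q^{2n-2-N}\Big).
\]
The covector $\bra N$ is the limit of $\bra{\tilde\Omega}$ times $\prod_j(-q^{N-j}x_j/\tilde s)$. Including the prefactors of the operators $\mathscr C$, we obtain, for arbitrary $\bar v$,
\begin{multline}\label{ZXXZ}
\langle\Psi(\bar v)|N\rangle=q^{-\frac{N(N+1)}2}\left(-\frac{\kappa\tau\mu\tilde\xi}{\tilde\kappa\tilde\tau\tilde\mu\xi}\right)^{N}
\frac{\big(-\frac{\tilde\kappa\tilde\tau\tilde\mu\xi}{\kappa\tau\mu\tilde\xi}q^{1-N};q^2\big)_N\,\big(-\frac{\tilde\kappa\tilde\tau\mu\xi}{\kappa\tau\tilde\mu\tilde\xi}q^{1+N};q^2\big)_N}
{\big(\frac{\tilde\xi^2}{\xi^2}q^{2-4N};q^4\big)_N}\prod_{i=1}^Nv_i\,b(v_i^2)\\
\times\frac{\prod_{i,j}Q(v_i,x_j)Q(v_i,x_j^{-1})}{\Delta(\bar v)\prod_{i<j}b(x_j/x_i)b(x_ix_j)}\,
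\det_N\left(\frac1{b(x_j^2)}\Big(\frac{g(x_j)}{Q(v_i,x_j^{-1})}-\frac{g(x_j^{-1})}{Q(v_i,x_j)}\Big)\right).
\end{multline}

The proof of cyclicity also survives the limit. The only change is that the value at $u_N=c$ is replaced by the leading coefficient at $u_N\to\infty$. The reference vector is an eigenvector of that coefficient, with a generically nonzero eigenvalue computed in \cite{BPS}. The Hermiticity argument applies for real $q\neq\pm1$. Hence the homogeneous open XXZ chain has simple spectrum for generic $q$ and generic boundaries, a property that is assumed in \cite{BBR}.

\heading{Conclusion.}
The Bethe vectors of the open XYZ chain with unconstrained boundary fields are determinants of transfer matrices acting on a product state. This fact gives their off-shell equations, a complete TQ description of the eigenvalues, and the scalar product \eqref{main}, for any spins. In the XXZ limit it makes the formula of \cite{BPS} fully explicit.

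Two points are not settled here. First, we have not shown that the roots of every eigenvalue are admissible, or that the corresponding Bethe vector is nonzero. Formula \eqref{chi} does not need either property and applies to every left eigenvector. Second, the scalar product of two off-shell vectors equals $\nu^2\bra{\tilde\Omega}\cD(\bar v)\cD(\bar u)\ket\Omega$, but we have not reduced it to a single determinant. Beyond these, form factors require the action of local operators on the vectors \eqref{Psi}. Such results are so far available for the XYZ chain under the boundary constraint \cite{NT2}.

\end{document}
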